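\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Kbb}{\Bbbk}
\newcommand{\mr}{\mathrm}
\newcommand{\wt}{\widetilde}
\newcommand{\Xo}{\mathring{X}}
\newcommand{\xm}{x_{\max}}
\newcommand{\Iw}{\mathcal{I}}

\title{Local Models and Kac--Moody Richardson Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We identify the total space of the Iwahori local model of a minuscule coweight, up to a Zariski locally trivial twist, with a punctured Richardson variety for a Kac--Moody group with one additional Dynkin vertex. The same is done for the central degeneration of every flag variety $G/P$ and of each of its projected Richardson varieties. Over $\C$, all these degenerations are therefore reduced and Cohen--Macaulay. We also determine the minuscule coweights for which a finite dimensional group suffices.
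\end{abstract}

\maketitle

%-------------------------------------------------------------------------------------
\section*{Introduction}
%-------------------------------------------------------------------------------------
The study of local models rests on U.~G\"ortz's identification of their special fibres with unions of Schubert varieties in an affine flag variety \cite{Goertz2001}. In equal characteristic, a local model is a subvariety of the family over the affine line with which D.~Gaitsgory degenerates the affine Grassmannian into the affine flag variety \cite{Gaitsgory2001}, see also \cite{PRS2013}. Thus each fibre is described by Schubert varieties. To our knowledge, no such description has been available for the total space, although it is the total space which models the singularities at a place of bad reduction. We find one for all minuscule coweights of split groups. The same construction determines the flat limit in Gaitsgory's family of an arbitrary flag variety $G/P$ and of all its projected Richardson varieties.

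The special fibres of local models were determined in general by X.~Zhu \cite{Zhu2014}. Their singularities were studied by X.~He \cite{He2013}, by N.~Fakhruddin, T.~Haines, J.~Louren\c{c}o and T.~Richarz \cite{FHLR2022} and by X.~He, F.~Schremmer and Q.~Yu \cite{HSY2026}. X.~He and T.~Lam embedded the poset of projected Richardson varieties into the reversed affine Bruhat order, and showed that for minuscule coweights the image is the admissible set \cite{HeLam2015}. For Grassmannians, E.~Feigin, M.~Lanini and A.~P\"utz obtained this reversed poset from a quiver Grassmannian for the cyclic quiver \cite{FLP2023}. Much less is known about the limits of other subvarieties. Q.~Zhou studied them by means of moment polytopes, mainly in type~A \cite{Zhou2019}. E.~Feigin found the irreducible components of the limits of positroid varieties, and conjectured that their scheme structure is reduced \cite{Feigin2025}.

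%-------------------------------------------------------------------------------------
\subsection*{Main Results}
%-------------------------------------------------------------------------------------
A coweight $\mu$ determines a flag variety $G/P$ inside the affine Grassmannian. It also prescribes a way of attaching one new vertex to the Dynkin diagram of $G$. By Theorem~\ref{thm:main}, the total space of the degeneration of any projected Richardson variety in $G/P$ is a twist of a Richardson variety for the new diagram, with one point removed. Over $\C$ it follows that the total spaces have rational singularities, and that the special fibres are reduced and Cohen--Macaulay with normal components (Theorem~\ref{thm:geometry}). The limit of $G/P$ is Gorenstein, and it has a cellular decomposition whose poset is the reverse of the poset of projected Richardson varieties (Theorem~\ref{thm:cells}). These results hold in every type and for every coweight.

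For minuscule $\mu$, the local model is thus a slice of an opposite Schubert variety near its most singular point. For example, the Siegel local model of genus three occurs in type $F_4$, and the local model of $\mr{Gr}(3,8)$ occurs in type $E_8$. Theorem~\ref{thm:finite} lists all cases in which the stratified local model occurs in some finite dimensional flag variety. In the remaining cases, infinite dimensional groups cannot be avoided.

%-------------------------------------------------------------------------------------
\subsection*{Methods and Structure}
%-------------------------------------------------------------------------------------
Placing a stratified variety inside the flag variety of a larger group is an established method. For charts on $G/P$ itself it was used by M.~Snider \cite{Snider2010}, in unpublished work of X.~He, A.~Knutson and J.-H.~Lu on Bruhat atlases, and by P.~Galashin, S.~Karp and T.~Lam \cite{GKL2022}. H.~Bao and X.~He glue Dynkin diagrams and add vertices to them for this purpose \cite{BaoHe2021,BaoHe2024}. That the lines through a point of a homogeneous space are governed by a diagram with one vertex less is described in \cite{LaMa2003}. Our observation is that, over the cone swept out by such lines, the flag bundle of the larger group is a twist of Gaitsgory's family. One opposite Schubert cell cuts out precisely the section whose closure is the degeneration.

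Section~\ref{sec:prelim} collects the facts on Richardson varieties which we use. Section~\ref{sec:degen} introduces the degenerations and contains the statements of the theorems. The identification is proved in Section~\ref{sec:ident}, and its geometric consequences in Section~\ref{sec:geom}. The classification in Section~\ref{sec:finite} comes from a bound for the number of atoms of a Bruhat interval in a finite Weyl group.

We only treat split groups in equal characteristic. If $\mu$ is not minuscule, then $G/P$ is a proper subvariety of the spherical Schubert variety of $\mu$, and our method says nothing about the degeneration of the latter. For positroid varieties we obtain reducedness of the flat limit, but we make no claim about the explicit equations proposed in \cite{Feigin2025}.

%-------------------------------------------------------------------------------------
\section{Flag Varieties and Richardson Varieties}\label{sec:prelim}
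%-------------------------------------------------------------------------------------
We work over an algebraically closed field $\Kbb$. Let $G$ be an almost simple, simply connected group with adjoint group $G_{\mr{ad}}$. Fix opposite Borel subgroups $B=TU$ and $B^-=TU^-$. We write $\Phi$ for the root system, $\alpha_i$ with $i\in I$ for the simple roots, $W$ for the Weyl group and $w_0$ for its longest element.

Let $\mu\neq 0$ be an antidominant coweight of $G_{\mr{ad}}$. Every non-zero $W$-orbit of coweights has such a representative. Let $P\supseteq B$ be the parabolic subgroup whose Levi factor has the roots $\Phi_P=\{\alpha : \langle\alpha,\mu\rangle=0\}$, and let $U_P^-$ be the unipotent radical of the opposite parabolic subgroup. The set of shortest representatives of $W/W_P$ is $W^P$, and its longest element is $w^P$. For $t\in\Kbb^*$ the element $t^\mu$ acts on $G/B$, and on $G$ by conjugation. As $\mu$ is antidominant, the homomorphisms
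\[ c_t: P\to P,\qquad c_t(p):=t^{-\mu}p\,t^{\mu} \]
extend regularly to $t=0$, where $c_0$ is the projection to the Levi factor.

%-------------------------------------------------------------------------------------
\subsection{Projected Richardson Varieties}
%-------------------------------------------------------------------------------------
For $v\in W$ and $w\in W^P$, let $\mathring\Pi_{v,w}$ be the image of $B^-vB/B\cap BwB/B$ in $G/P$. It is non-empty exactly for the pairs in
\[ Q_P:=\{(v,w)\in W\times W^P : v\leq w\}. \]
In this case it is irreducible of dimension $\ell(w)-\ell(v)$, and its closure $\Pi_{v,w}$ is a \textbf{projected Richardson variety}. It contains $uP$ for all $v\leq u\leq w$, and $\Pi_{e,w^P}=G/P$. We order $Q_P$ by inclusion of these varieties. This is also the closure order of the cells of the totally nonnegative part of $G/P$, see \cite{Rietsch2006} and \cite[Section~3]{KLS2014}. For Grassmannians the $\Pi_{v,w}$ are the positroid varieties.

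%-------------------------------------------------------------------------------------
\subsection{Kac--Moody Flag Varieties}\label{sec:km}
%-------------------------------------------------------------------------------------
Let $\wt G$ be a simply connected symmetrisable Kac--Moody group with Borel subgroups $\wt B,\wt B^-$, their unipotent radicals $\wt U,\wt U^-$ and Weyl group $\wt W$. We refer to \cite{Kumar2002}, and to \cite{Mathieu1988} for positive characteristic. The flag variety $\wt G/\wt B$ is the disjoint union of the Schubert cells $\Xo_x=\wt Bx\wt B/\wt B$, and also of the opposite cells $\Xo^y=\wt B^-y\wt B/\wt B$. Their closures are
\[ X_x=\bigsqcup_{x'\leq x}\Xo_{x'}\qquad\text{and}\qquad X^y=\bigsqcup_{y'\geq y}\Xo^{y'}. \]
For a vertex $i$ of the Dynkin diagram, let $u_i(t)$, $u_{-i}(t)$ and $\dot s_i$ be the images of
\[ \begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad \begin{pmatrix}1&0\\t&1\end{pmatrix},\qquad \begin{pmatrix}0&-1\\1&0\end{pmatrix} \]
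under the corresponding homomorphism $\mr{SL}_2\to\wt G$. Let $\wt P$ be a standard parabolic subgroup of finite type, and let $x=s_{i_1}\cdots s_{i_l}$ be a reduced expression of an element which is shortest in its coset modulo the Weyl group of $\wt P$. The usual parametrisation of cells is the isomorphism
\begin{equation}\label{eq:cell}
\A^l\times\wt P/\wt B\longrightarrow \wt Bx\wt P/\wt B,\qquad (t_1,\dots,t_l,h)\longmapsto u_{i_1}(t_1)\dot s_{i_1}\cdots u_{i_l}(t_l)\dot s_{i_l}\,h .
\end{equation}

%-------------------------------------------------------------------------------------
\subsection{Richardson Varieties}
%-------------------------------------------------------------------------------------
The \textbf{Richardson variety} $R_{y,x}$ is the closure of $\Xo_x\cap\Xo^y$, with its reduced structure. It is empty unless $y\leq x$. We write $\lessdot$ for cover relations. The following theorem combines results of S.~Kumar \cite{Kumar2017} and of S.~Kumar and K.~Schwede \cite[Sections~3 and~4]{KuSch2014}.

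\begin{thm}\label{thm:kumar}
Let $\Kbb=\C$ and $y\leq x$. Then $R_{y,x}=X_x\cap X^y$. This variety is irreducible of dimension $\ell(x)-\ell(y)$, normal and Cohen--Macaulay, and it has rational singularities. A canonical divisor is
\[ -\sum_{y\lessdot y'\leq x}R_{y',x}\ -\sum_{y\leq x'\lessdot x}R_{y,x'}. \]
\end{thm}

\begin{lma}\label{lma:transversal}
Let $\Kbb=\C$ and $y\leq x'\leq x$. Inside $X_x$, the scheme-theoretic intersection of $X_{x'}$ with the reduced variety $X_x\cap\Xo^y$ is reduced.
\end{lma}
\begin{proof}
Put $U_y:=\wt U\cap y\wt U^-y^{-1}$. The action map $U_y\times(X_x\cap\Xo^y)\to X_x$ is an open immersion, see \cite[Lemma~A.4]{KL1979} and \cite[Chapter~VII]{Kumar2002}. Hence the preimage of $X_{x'}$ is reduced. Since $X_{x'}$ is stable under $U_y$, this preimage is the product of $U_y$ with the intersection in question.
\end{proof}

%-------------------------------------------------------------------------------------
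\section{Central Degenerations of Flag Varieties}\label{sec:degen}
%-------------------------------------------------------------------------------------
Gaitsgory's family $\mathbb F\to\A^1$ parametrises tuples $(t,\mathcal E,\beta,\varepsilon)$. Here $\mathcal E$ is a $G_{\mr{ad}}$-torsor on the affine line with coordinate $z$, the map $\beta$ is a trivialisation of $\mathcal E$ away from $z=-t$, and $\varepsilon$ is a point of the fibre at $z=0$ of the associated $G/B$-bundle \cite{Gaitsgory2001}. We use $z+t$ as local coordinate at $-t$. Then forgetting $\varepsilon$ makes $\mathbb F$ a $G/B$-bundle over $\mathcal Gr\times\A^1$, where $\mathcal Gr$ is the affine Grassmannian of $G_{\mr{ad}}$. For $t\neq0$ the flag $\beta(\varepsilon)\in G/B$ is defined, and the fibre of $\mathbb F$ over $t$ is $\mathcal Gr\times G/B$. The fibre over $t=0$ is the affine flag variety.

The $G$-orbit of the point $z^\mu\in\mathcal Gr$ is isomorphic to $G/P$. Let $\E\subseteq\mathbb F$ be the preimage of $G/P\times\A^1$, and let
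\[ \Sigma:=\{(t,\mathcal E,\beta,\varepsilon)\in\E \ :\ t\neq0,\ \beta(\varepsilon)=w_0B\}\ \cong\ G/P\times\Gm . \]

\begin{defi}
The \textbf{central degeneration} $M_\mu(Y)$ of a closed subvariety $Y\subseteq G/P$ is the reduced closure of $Y\times\Gm\subseteq\Sigma$ in $\E$. We put $M_\mu:=M_\mu(G/P)$.
\end{defi}

The morphism $t:M_\mu(Y)\to\A^1$ is flat and projective. Its scheme-theoretic fibre over zero is denoted by $M_\mu(Y)_0$. If $\mu$ is minuscule, then $G/P$ is the spherical Schubert variety of $\mu$, and $M_\mu$ is the \textbf{Iwahori local model}. The relevant Iwahori subgroup $\Iw\subset G_{\mr{ad}}(\Kbb[[z]])$ is the preimage of the stabiliser of $w_0B$, so it belongs to $B^-$.

\begin{ex}
Let $G=\mr{SL}_n$, and let $\mu$ be minuscule with $G/P=\mr{Gr}(k,n)$. Let $f_i(t)$ multiply the $i$-th coordinate of $\Kbb^n$ by $t$. By \cite{Goertz2001}, $M_\mu$ is the following family of quiver Grassmannians for the cyclic quiver:
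\[ \big\{(t,(V_i)_{i\in\Z/n\Z})\in\A^1\times\mr{Gr}(k,n)^n \ :\ f_i(t)V_i\subseteq V_{i+1}\big\}. \]
Its special fibre is the variety studied in \cite{FLP2023}.
\end{ex}

%-------------------------------------------------------------------------------------
\subsection{Homogeneous Bundles and their Twists}
%-------------------------------------------------------------------------------------
On $F:=\A^1\times G/B$ we have commuting actions of $P$ and $\Gm$, given by
\[ p\cdot(t,h):=(t,c_t(p)h)\qquad\text{and}\qquad a\cdot(t,h):=(at,a^{-\mu}h). \]
Define $\varphi:G\times F\to\E$ by sending $(g,t,h)$ to the trivial torsor with $\beta=g(z+t)^\mu$ and $\varepsilon=h$.

\begin{lma}\label{lma:bundle}
The map $\varphi$ induces an isomorphism $G\times^PF\cong\E$, and
\[ \varphi^{-1}(\Sigma)=\{(g,t,h) \ :\ t\neq0,\ g\,t^\mu h=w_0B\}. \]
\end{lma}
\begin{proof}
For $p\in P$ we have $gp(z+t)^\mu=g(z+t)^\mu c_{z+t}(p)$. The last factor is an automorphism of the trivial torsor, with value $c_t(p)$ at $z=0$. Hence $\varphi(gp,\xi)=\varphi(g,p\cdot\xi)$ for $\xi\in F$. The induced map is a morphism of $G/B$-bundles over $G/P\times\A^1$ which is an isomorphism on every fibre. For $t\neq0$, the value of $\beta$ at $z=0$ is $gt^\mu$.
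\end{proof}

Identify weights and coweights by a $W$-invariant inner product. Let $\nu$ be the smallest positive multiple of $\mu$ which is a weight. It extends to a character of $P$. Let $\E^\nu$ be the homogeneous bundle over $G/P$ with fibre $F$, on which $p\in P$ now acts by $\xi\mapsto\nu(p)\cdot p\cdot\xi$.

\begin{defi}
Let $A\subseteq\E$ be a locally closed subvariety which is stable under $\Gm$. Its preimage in $G\times F$ is stable under both actions of $P$. The image $A^\nu$ of this preimage in $\E^\nu$ is the \textbf{twist} of $A$.
\end{defi}

Twisting does not change the local geometry. Indeed, a section of $G\to G/P$ over an open set $V$ identifies the parts of $\E$ and of $\E^\nu$ over $V$ with $V\times F$. This identifies $A$ with $A^\nu$ over $V$, simultaneously for all $A$. It also identifies the two divisors given by $t=0$. In particular, twisting is compatible with closures and with irreducible components. By Lemma~\ref{lma:bundle}, the subvarieties $\Sigma$ and $M_\mu(Y)$ are stable under $\Gm$.

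%-------------------------------------------------------------------------------------
\subsection{The Enlarged Dynkin Diagram and the Main Theorems}
%-------------------------------------------------------------------------------------
We add a vertex $\infty$ to $I$ and extend the Cartan matrix by
\[ \langle\alpha_i,\alpha_\infty^\vee\rangle:=\langle\alpha_i,\mu\rangle,\qquad \langle\alpha_\infty,\alpha_i^\vee\rangle:=\langle\nu,\alpha_i^\vee\rangle\qquad (i\in I). \]
This is a generalised Cartan matrix. If $\nu=c\mu$, it is symmetrised by $(\alpha_\infty,\alpha_i):=(\nu,\alpha_i)$ and $(\alpha_\infty,\alpha_\infty):=2c$. If $-\mu$ is the $r$-th fundamental coweight, the new vertex is joined to $r$ by a simple edge.

From now on $\wt G$ is the Kac--Moody group of this matrix, $s:=s_\infty$, and $\wt P:=\wt BW\wt B$. We identify $\wt P/\wt B$ with $G/B$. For $v\in W$ and $w\in W^P$ put
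\[ x(v,w):=w\,s\,v^{-1}w_0\in\wt W,\qquad \xm:=x(e,w^P),\qquad X:=X_{\xm}. \]

\begin{thm}\label{thm:main}
There is an isomorphism $\E^\nu\cong X\setminus(\wt P/\wt B)$ which, for every $(v,w)\in Q_P$, restricts to an isomorphism
\[ M_\mu(\Pi_{v,w})^\nu\ \cong\ R_{w_0,\,x(v,w)}\setminus\{w_0\wt B\}. \]
In particular, $M_\mu$ is Zariski locally isomorphic to $R_{w_0,\xm}\setminus\{w_0\wt B\}$.
\end{thm}

\begin{thm}\label{thm:geometry}
Let $\Kbb=\C$, and let $\Pi\subseteq G/P$ be a projected Richardson variety.
\begin{enumerate}
\item $M_\mu(\Pi)$ is normal and Cohen--Macaulay, with rational singularities.
\item The irreducible components of $M_\mu(\Pi)_0$ correspond to the $T$-fixed points of $\Pi$. Each of them is a normal Cohen--Macaulay variety of dimension $\dim\Pi$ with rational singularities.
\item The scheme $M_\mu(\Pi)_0$ is reduced and Cohen--Macaulay.
\item $M_\mu$ and its special fibre are Gorenstein.
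\end{enumerate}
\end{thm}

For minuscule $\mu$ and $\Pi=G/P$, parts (1) to (3) are known \cite{Zhu2014,He2013,FHLR2022}.

We identify the fibre of $\mathbb F$ over zero with $G_{\mr{ad}}(\Kbb((z)))/\Iw$ in such a way that $\varphi(g,0,g'B)$ becomes $gz^\mu g'w_0\Iw$. For $v\in W$ and $w\in W^P$, let $C_{v,w}$ be the intersection of $\E$ with the $\Iw$-orbit of $wz^\mu v^{-1}\Iw$.

\begin{thm}\label{thm:cells}
Let $\Kbb=\C$. The special fibre of $M_\mu$ is the disjoint union of the $C_{v,w}$ with $(v,w)\in Q_P$. Each $C_{v,w}$ is an affine space of dimension $\dim G/P-\dim\Pi_{v,w}$, and
\[ \overline{C_{v,w}}=\bigsqcup_{\Pi_{v',w'}\supseteq\Pi_{v,w}}C_{v',w'}. \]
\end{thm}

Suppose that $\mu$ is minuscule. Then the special fibre of $\E$ is stable under $\Iw$, so the $C_{v,w}$ are whole orbits. The open ones pass through the points $z^{w\mu}$. Hence the cells are indexed by the \textbf{admissible set} $\mr{Adm}(\mu)$ of all elements below some $z^{w\mu}$ in the Bruhat order, and we recover the anti-isomorphism between $Q_P$ and $\mr{Adm}(\mu)$ from \cite{HeLam2015}. The \textbf{strata} of $M_\mu$ are these orbits and the open set $\Sigma$. Their poset is $\mr{Adm}(\mu)\cup\{\hat1\}$, and the smallest stratum is the point $\tau:=C_{e,w^P}$.

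\begin{thm}\label{thm:finite}
Let $\Kbb=\C$, and let $\mu$ be minuscule. The following are equivalent.
\begin{enumerate}
\item The enlarged Dynkin diagram is of finite type.
\item A neighbourhood of $\tau$ in $M_\mu$ is isomorphic to the intersection of a Schubert variety with an opposite cell in the full flag variety of some semisimple group, in such a way that strata correspond to Schubert cells.
\item The poset $\mr{Adm}(\mu)\cup\{\hat1\}$ is isomorphic to a Bruhat interval in a finite Weyl group.
\item The pair $(G,G/P)$ is none of the following:
\begin{itemize}
\item type $A_{n-1}$ and $\mr{Gr}(k,n)$, with $3\leq k\leq n-3$ and $n\geq9$, or with $(k,n)=(4,8)$;
\item type $C_n$ and the Lagrangian Grassmannian, with $n\geq4$;
\item type $D_n$ and a spinor variety, with $n\geq8$.
\end{itemize}
\end{enumerate}
\end{thm}

\begin{ex}
Let $G=\mr{SL}_2$ and $\langle\alpha_1,\mu\rangle=-m$. For $g=u_1(a)\dot s_1$ and $h=u_1(b)\dot s_1B$, the equation $gt^\mu h=w_0B$ reads $ab=t^m$. For $m=1,2,3$, Theorem~\ref{thm:main} places this surface singularity in the flag variety of type $A_2$, $B_2$, $G_2$ respectively.
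\end{ex}

%-------------------------------------------------------------------------------------
\section{Identification with Richardson Varieties}\label{sec:ident}
%-------------------------------------------------------------------------------------
The reflection $s$ is the shortest element of $WsW$. It commutes with $s_i$ exactly if $\langle\alpha_i,\mu\rangle=0$, so $W\cap sWs=W_P$. Therefore every element of $WsW$ has a unique expression
\[ wsu\quad\text{with}\quad w\in W^P,\ u\in W,\qquad\text{and}\qquad \ell(wsu)=\ell(w)+1+\ell(u). \]
In particular, $ws$ is shortest in $wsW$, and $\xm=w^Psw_0$ is the longest element of $WsW$. By the subword property, the elements below $\xm$ form the set $W\sqcup WsW$. Thus
\[ X=\wt P/\wt B\ \sqcup\ E,\qquad\text{where}\quad E:=\wt Ps\wt P/\wt B \]
is open in $X$. Both parts are stable under $G$.

%-------------------------------------------------------------------------------------
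\subsection{The Twisted Bundle as Part of a Schubert Variety}
%-------------------------------------------------------------------------------------
Consider the morphism
\[ \psi:G\times F\to E,\qquad \psi(g,t,h):=g\,u_\infty(t)\,\dot s\,h . \]

\begin{lma}\label{lma:formula}
For $t\neq0$ we have
\begin{equation}\label{eq:formula}
\psi(g,t,h)=g\,u_{-\infty}(t^{-1})\,t^\mu h .
\end{equation}
Moreover, $\psi(gp,\xi)=\psi(g,\nu(p)\cdot p\cdot\xi)$ for all $p\in P$ and $\xi\in F$.
\end{lma}
\begin{proof}
Multiplication in $\mr{SL}_2$ gives
\[ u_\infty(t)\dot s=u_{-\infty}(t^{-1})\,\alpha_\infty^\vee(t)\,u_\infty(-t^{-1}). \]
The last factor lies in the unipotent radical of $\wt P$, so it acts trivially on $\wt P/\wt B$. The middle factor acts there as $t^\mu$, because $\alpha_\infty^\vee$ and $\mu$ take the same values on the roots of $G$. This proves \eqref{eq:formula}.

If $\alpha$ is a positive root of $G$, then no $i\alpha-j\alpha_\infty$ with $i,j>0$ is a root, since the coefficients have different signs. Hence $U$ commutes with $u_{-\infty}(b)$. So does $u_{-i}(b')$ if $\langle\alpha_i,\mu\rangle=0$, since $i$ is then not joined to $\infty$. The restriction of $\alpha_\infty$ to $T$ is $\nu$. Together this gives
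\[ p\,u_{-\infty}(b)\,p^{-1}=u_{-\infty}(\nu(p)^{-1}b)\qquad\text{for all } p\in P . \]
For $a:=\nu(p)$ and $t\neq0$ we obtain
\[ \psi(gp,t,h)=g\,u_{-\infty}\big((at)^{-1}\big)\,p\,t^\mu h=\psi\big(g,\,at,\,a^{-\mu}c_t(p)h\big). \]
The outer terms are regular in $t$, so they also agree at $t=0$.
\end{proof}

\begin{prop}\label{prop:iso}
The map $\psi$ induces an isomorphism $\E^\nu\cong E$. In particular, $E$ is smooth.
\end{prop}
\begin{proof}
By Lemma~\ref{lma:formula}, $\psi$ induces a $G$-equivariant morphism $\bar\psi:\E^\nu\to E$. A reduced expression of $w^P$ gives a section of $G\to G/P$ over the open cell $V:=Bw^PP/P$. In the resulting trivialisation, the restriction of $\bar\psi$ to $V\times\A^1\times G/B$ is the map \eqref{eq:cell} for $x=w^Ps$. Its image $\wt Bw^Ps\wt P/\wt B$ is open in $X$. Hence $\bar\psi$ is an open immersion over $V$, and by equivariance over every translate $gV$.

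Any two points of $G/P$ lie in a common translate of $V$. Thus $\bar\psi$ is injective, and it is an open immersion. Finally, \eqref{eq:cell} for $x=ws$ shows that the image contains $\wt Bws\wt P/\wt B$ for every $w\in W^P$. These sets cover $E$.
\end{proof}

We use this isomorphism to view twists as subvarieties of $E$. If $S\subseteq G\times F$ is stable under $\Gm$, then its saturations under the two actions of $P$ agree. So $\psi(S)$ is the twist of $\varphi(S)$.

%-------------------------------------------------------------------------------------
\subsection{Schubert Cells and Opposite Cells}
%-------------------------------------------------------------------------------------
Both decompositions of $E$ can be read off from $\psi$.

\begin{lma}\label{lma:cells}
Let $w\in W^P$ and $u\in W$.
\begin{enumerate}
\item $\Xo_{wsu}=\psi\big(B\dot w\times\A^1\times BuB/B\big)$.
\item For $t\neq0$, the point $\psi(g,t,h)$ lies in $\Xo^u$ if and only if $gt^\mu h\in B^-uB/B$.
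\item $X\cap\Xo^{wsu}=\psi\big(B^-\dot w\times\{0\}\times B^-uB/B\big)$.
\end{enumerate}
\end{lma}
\begin{proof}
In (1), the right hand side lies in $\wt Bw\wt Bs\wt Bu\wt B/\wt B$. This set is $\Xo_{wsu}$, since the lengths add. The reverse inclusion follows from \eqref{eq:cell}.

For (2), write \eqref{eq:formula} as $\psi(g,t,h)=n\cdot gt^\mu h$ with $n:=g\,u_{-\infty}(t^{-1})\,g^{-1}$. The group $G$ normalises the unipotent radical of the parabolic subgroup opposite to $\wt P$. Hence $n\in\wt U^-$, and $\psi(g,t,h)$ lies in the same opposite cell as $gt^\mu h\in G/B$.

For (3), recall that $ws$ is shortest in $wsW$. So it sends the negative roots of $G$ to negative roots, and it conjugates $B^-$ into $\wt B^-$. This shows that the right hand side is contained in $\Xo^{wsu}$. As $w$ and $u$ vary, the right hand sides cover $\psi(G\times\{0\}\times G/B)$, by Lemma~\ref{lma:formula} and the decomposition $G=\bigsqcup_wB^-\dot wP$. All other points of $X$ lie in opposite cells indexed by $W$, by (2). Thus equality holds.
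\end{proof}

%-------------------------------------------------------------------------------------
\subsection{Proof of Theorem~\ref{thm:main}}
%-------------------------------------------------------------------------------------
The orbit $B^-w_0B/B$ is a single point. Hence Lemma~\ref{lma:bundle} and parts (2) and (3) of Lemma~\ref{lma:cells} give
\[ \Sigma^\nu=E\cap\Xo^{w_0}. \]
We intersect this with $\Xo_{x(v,w)}$, using part (1) with $u=v^{-1}w_0$. For $g\in B\dot w$ and $t\neq0$, the only $h$ with $\psi(g,t,h)\in\Sigma^\nu$ is $h=t^{-\mu}g^{-1}w_0B$. We have
\[ h\in Bv^{-1}w_0B/B\iff g^{-1}\in Bv^{-1}B^-\iff gB\in B^-vB/B. \]
Therefore $\Xo_{x(v,w)}\cap\Xo^{w_0}$ is the part of $\Sigma^\nu$ over $\mathring\Pi_{v,w}$, that is,
\begin{equation}\label{eq:open}
\big(\mathring\Pi_{v,w}\times\Gm\big)^\nu=\Xo_{x(v,w)}\cap\Xo^{w_0}\qquad\text{for all } v\in W,\ w\in W^P .
\end{equation}
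Taking closures in $E$, we get $M_\mu(\Pi_{v,w})^\nu=R_{w_0,x(v,w)}\cap E$. The Richardson variety is contained in $X^{w_0}$, which meets $\wt P/\wt B$ only in the point $w_0\wt B$. This proves the theorem. \qed

%-------------------------------------------------------------------------------------
\section{Cellular Decomposition and Geometric Properties}\label{sec:geom}
%-------------------------------------------------------------------------------------
In the rest of the article $\Kbb=\C$. The two sides of the order reversal in Theorem~\ref{thm:cells} come from the two ends of one Bruhat interval.

\begin{prop}\label{prop:poset}
The map $(v,w)\mapsto x(v,w)$ is an isomorphism of posets from $Q_P$ to $[w_0,\xm]\setminus\{w_0\}$. The atoms of $[w_0,\xm]$ are the elements $x(w,w)$ with $w\in W^P$.
\end{prop}
\begin{proof}
The only element of $W$ in the interval is $w_0$. Every element of $WsW$ is of the form $x(v,w)$ for a unique pair in $W\times W^P$. By Theorem~\ref{thm:kumar}, it lies above $w_0$ if and only if the set \eqref{eq:open} is non-empty, which means $v\leq w$. For $x,x'\geq w_0$, the relation $x'\leq x$ is equivalent to $R_{w_0,x'}\subseteq R_{w_0,x}$. By Theorem~\ref{thm:main}, this is the inclusion order of the projected Richardson varieties. The last claim follows from $\ell(x(v,w))-\ell(w_0)=\ell(w)-\ell(v)+1$.
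\end{proof}

%-------------------------------------------------------------------------------------
\subsection{Proof of Theorem~\ref{thm:cells}}
%-------------------------------------------------------------------------------------
We first show that
\[ C_{v,w}=\varphi\big(B^-\dot w\times\{0\}\times B^-v^{-1}w_0B/B\big) \]
for all $v\in W$ and $w\in W^P$. For a negative root $\alpha$, either $\langle\alpha,\mu\rangle>0$, or $\alpha\in\Phi_P$ and $w\alpha<0$. So $wz^\mu$ conjugates $B^-$ into $\Iw$, and the right hand side lies in the $\Iw$-orbit of $wz^\mu v^{-1}\Iw$. These orbits are distinct, and the right hand sides cover the special fibre of $\E$. This proves the equality.

The set $C_{v,w}$ lies over the cell $B^-wP/P$, on which $U^-\cap wU_P^-w^{-1}$ acts simply transitively. The group $c_0(P\cap w^{-1}B^-w)$ is contained in $B^-$, so the fibre over $wP$ is $B^-v^{-1}w_0B/B$. Hence $C_{v,w}$ is the product of two affine spaces, of dimensions $\dim G/P-\ell(w)$ and $\ell(v)$.

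By Lemma~\ref{lma:cells}(3), the twist of $C_{v,w}$ is $X\cap\Xo^{x(v,w)}$. By Theorems~\ref{thm:main} and~\ref{thm:kumar}, the twist of $M_\mu$ is $E\cap X^{w_0}$. Its part with $t=0$ is the union of the sets $X\cap\Xo^y$ with $w_0<y\leq\xm$. The variety $R_{y,\xm}=X\cap X^y$ is irreducible, so it is the closure of its open subset $X\cap\Xo^y$. The theorem now follows from Proposition~\ref{prop:poset}. \qed

%-------------------------------------------------------------------------------------
\subsection{Proof of Theorem~\ref{thm:geometry}}
%-------------------------------------------------------------------------------------
For reducedness we need one explicit chart on each component.

\begin{lma}\label{lma:smooth}
For $w\in W^P$, the morphism $t:M_\mu\to\A^1$ is smooth at the point $z^{w\mu}\Iw\in C_{w,w}$.
\end{lma}
\begin{proof}
Put $N_1:=U_P^-\cap w^{-1}U^-w$ and $N_2:=U_P^-\cap w^{-1}Uw$. Multiplication $N_1\times N_2\to U_P^-$ is an isomorphism of varieties. For $n\in N_2$, the element $t^\mu nt^{-\mu}$ is regular at $t=0$. Define $j:N_1\times N_2\times\A^1\to\E$ by
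\[ j(n_1,n_2,t):=\varphi\big(\dot w\,n_1\,t^\mu n_2t^{-\mu},\ t,\ n_2^{-1}w^{-1}w_0B\big). \]
In the trivialisation of $\E$ over $\dot wU_P^-P/P$, the base point determines $n_1$. The flag determines $n_2$, because $w^{-1}Uw$ acts simply transitively on an open neighbourhood of $w^{-1}w_0B$. Hence $j$ is an immersion.

For $t\neq0$, the flag $gt^\mu h$ attached to $j(n_1,n_2,t)$ is $\dot wn_1\dot w^{-1}w_0B=w_0B$. So $j$ maps into $M_\mu$. Since $M_\mu$ is integral of dimension $\dim U_P^-+1$, the map $j$ is an open immersion into $M_\mu$. It sends $(1,1,0)$ to the given point.
\end{proof}

Let $x\in[w_0,\xm]$ correspond to $\Pi$. By Theorem~\ref{thm:main}, we may replace $M_\mu(\Pi)$ by $R_{w_0,x}\cap E$, and its special fibre by the Cartier divisor $D_x$ cut out by $t=0$. Part (1) follows from Theorem~\ref{thm:kumar}.

By Lemma~\ref{lma:cells}, the support of $D_x$ is $\bigcup_{y>w_0}X_x\cap\Xo^y$. This is the union of the varieties $R_{y,x}\subseteq E$, where $y$ runs through the atoms of $[w_0,x]$. By Proposition~\ref{prop:poset}, these atoms correspond to the points $\Pi_{w,w}=\{wP\}$ contained in $\Pi$. Theorem~\ref{thm:kumar} now gives (2).

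As a Cartier divisor in a Cohen--Macaulay variety, $D_x$ is Cohen--Macaulay. For (3) it is therefore enough to show that $D_x$ is generically reduced. For $x=\xm$ this follows from Lemma~\ref{lma:smooth}, so $D_{\xm}$ is reduced. For general $x$, let $y$ be an atom of $[w_0,x]$. Then $X\cap\Xo^y$ is a reduced open subscheme of $D_{\xm}$. On this open set, $D_x$ is a closed subscheme of the scheme-theoretic intersection of $X_x$ and $X\cap\Xo^y$, with the same support. That intersection is reduced by Lemma~\ref{lma:transversal}. Hence $D_x$ is reduced along a dense open subset of $R_{y,x}$, which proves (3).

For (4), put $R:=R_{w_0,\xm}\cap E$. By Theorem~\ref{thm:kumar} and (3), a canonical divisor of $R$ is
\[ -D_{\xm}-\sum_{w_0\leq x\lessdot\xm}R_{w_0,x}\cap E . \]
For $x$ in this sum, $X_x\cap E$ is a Cartier divisor, because $E$ is smooth. Its restriction to $R$ is supported on the prime divisor $R_{w_0,x}\cap E$. It has multiplicity one, by Lemma~\ref{lma:transversal} with $y=w_0$. So the canonical divisor of the normal Cohen--Macaulay variety $R$ is Cartier. Thus $R$ is Gorenstein, and so is $D_{\xm}$. \qed

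%-------------------------------------------------------------------------------------
\section{Local Models in Finite Dimensional Flag Varieties}\label{sec:finite}
%-------------------------------------------------------------------------------------
In this section $\mu$ is minuscule. The main step towards Theorem~\ref{thm:finite} is to show that, in the listed cases, the poset $Q_P\cup\{\hat0\}$ has too many atoms to be an interval in a finite Weyl group.

%-------------------------------------------------------------------------------------
\subsection{Atoms of Bruhat Intervals}
%-------------------------------------------------------------------------------------
Let $[a,b]$ be a Bruhat interval in a finite Weyl group. Each atom has the form $as_\beta$ for a positive root $\beta$, which we call the root of the atom.

\begin{lma}\label{lma:atoms}
The roots of any three distinct atoms are linearly independent. For $c\in[a,b]$, the roots of the atoms below $c$ span a space of dimension at most $\ell(c)-\ell(a)$.
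\end{lma}
\begin{proof}
Let $W'$ be the dihedral group generated by the reflections in the roots of a plane. By \cite[Theorem~1.4]{Dyer1991}, the directed Bruhat graph induced on the coset $aW'$ is isomorphic to the Bruhat graph of $W'$. A cover of $a$ inside this coset is not reached from $a$ by a longer directed path, so it corresponds to a cover in $W'$. An element of a dihedral group has at most two covers. This proves the first claim.

The maximal torus acts on the Richardson variety of $[a,c]$ through a quotient of dimension at most $\ell(c)-\ell(a)$. For an atom $as_\beta\leq c$, this variety contains an invariant curve of weight $\pm a\beta$. So all these weights are characters of that quotient.
\end{proof}

\begin{lma}\label{lma:bound}
Let $S$ be a set of positive roots in a finite root system, no three of which lie in a plane. Let $r$ be the dimension of the span of $S$, and let $N$ be the number of positive roots in this span. Then $|S|\leq(N+r)/2$. In particular,
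\[ |S|\leq15\ \text{ if } r\leq5,\qquad |S|\leq64\ \text{ if } r\leq8,\qquad |S|\leq65\ \text{ if } r\leq9 . \]
\end{lma}
\begin{proof}
We replace the root system by its intersection with the span. The bound is additive over irreducible components, so we may assume that this system is irreducible. Let $p_\beta$ be the orthogonal projection to the line of $\beta$. The sum of the $p_\beta$ over all positive roots commutes with the Weyl group, so it is the scalar $N/r$. Hence
\[ \sum_{\beta>0}\cos^2(\alpha,\beta)=N/r\qquad\text{for every root }\alpha . \]
Let $\alpha,\beta\in S$ be distinct and not orthogonal. The positive one of $\pm s_\alpha\beta$ is a third root in their plane, so it is not in $S$. It has the same squared cosine with $\alpha$ as $\beta$. It follows that
\[ \sum_{\beta\in S}\cos^2(\alpha,\beta)\leq1+\frac12\Big(\frac Nr-1\Big)=\frac{N+r}{2r}\qquad\text{for }\alpha\in S . \]
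The symmetric operator $A:=\sum_{\beta\in S}p_\beta$ has trace $|S|$. Therefore
\[ \frac{|S|^2}{r}\leq\mr{tr}(A^2)=\sum_{\alpha,\beta\in S}\cos^2(\alpha,\beta)\leq|S|\,\frac{N+r}{2r}. \]
This is the claimed bound. By the classification, a root system of rank at most $5$, $8$ or $9$ has at most $25$, $120$ or $121$ positive roots respectively.
\end{proof}

%-------------------------------------------------------------------------------------
\subsection{Squares in Minuscule Flag Varieties}
%-------------------------------------------------------------------------------------
We say that $w\in W^P$ is the \textbf{top of a square} if there is $v\leq w$ with $\ell(w)-\ell(v)=2$ such that $[v,w]$ meets four different cosets of $W_P$. For $w\in W^P$, the set $N(w):=\{\gamma>0 : w\gamma<0\}$ is contained in $\Phi^+\setminus\Phi_P$, and it determines $w$.

\begin{lma}\label{lma:squares}
Suppose that $G$ is of type $A$, or that $G$ is of type $D$ and $G/P$ is a spinor variety. Then at most $\mr{rank}(G)+1$ elements of $W^P$ are not the top of a square.
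\end{lma}
\begin{proof}
Let all roots have squared length two. The sum of two roots in $\Phi^+\setminus\Phi_P$ is not a root, because $\mu$ is minuscule. So two distinct such roots have inner product $0$ or $1$, and in the second case their difference lies in $\Phi_P$.

Let $w=s_{i_1}\cdots s_{i_l}\in W^P$ be reduced with $l\geq1$. Then $N(w)$ consists of the roots $\gamma_k:=s_{i_l}\cdots s_{i_{k+1}}\alpha_{i_k}$. We claim that
\begin{equation}\label{eq:positive}
\gamma_k-\gamma_q\in\Phi_P^+\qquad\text{if } k<q \text{ and } (\gamma_k,\gamma_q)=1 .
\end{equation}
Indeed, $w':=s_{i_q}\cdots s_{i_l}$ satisfies $w'\gamma_k>0>w'\gamma_q$. It lies in $W^P$, so it preserves the signs of the roots in $\Phi_P$.

Deleting the $q$-th letter of $w$ gives a word whose associated roots are the $s_{\gamma_q}\gamma_k$ for $k<q$ and the $\gamma_k$ for $k>q$. By \eqref{eq:positive} these are all positive, so this word is reduced. Hence $\ell(ws_\delta)=\ell(w)-1$ for every $w\in W^P$ and every $\delta\in N(w)$.

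Put $\gamma:=\gamma_1$, and suppose that some $\delta\in N(w)$ is orthogonal to $\gamma$. The element $ws_\gamma=s_{i_1}w$ lies in $W^P$, and $\delta\in N(ws_\gamma)$. So $v:=ws_\gamma s_\delta$ has length $l-2$. The interval $[v,w]$ contains $w$, $ws_\gamma$, $ws_\delta$ and $v$. These four elements send $\mu$ to four different coweights, so $w$ is the top of a square.

Suppose now that no element of $N(w)$ is orthogonal to $\gamma$. If $\delta\in N(w)$, $\eta\in\Phi_P^+$ and $\delta-\eta$ is a root, then $\delta-\eta\in N(w)$. Together with \eqref{eq:positive}, this shows
\[ N(w)=\{\gamma\}\cup\{\delta\in\Phi : \gamma-\delta\in\Phi_P^+\}. \]
So $\gamma$ determines $w$. It remains to count the possible roots $\gamma$, using the same closure property of $N(w)$.

For $\mr{Gr}(k,n)$ we have $\gamma=e_a-e_b$ with $a\leq k<b$. If $a<k$ and $b>k+1$, then $N(w)$ contains $e_k-e_{k+1}$, which is orthogonal to $\gamma$. This leaves $n-1$ possibilities.

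In type $D_n$ we may assume that $\Phi^+\setminus\Phi_P$ consists of the roots $e_a+e_b$ with $a<b$. Let $\gamma=e_a+e_b$. If $b\leq n-2$, then $N(w)$ contains $e_{n-1}+e_n$. If $b=n-1$ and $a\leq n-3$, then it contains $e_{n-2}+e_n$. In both cases this root is orthogonal to $\gamma$. This leaves $n$ possibilities.

Adding the element $w=e$ gives the bound.
\end{proof}

%-------------------------------------------------------------------------------------
\subsection{Proof of Theorem~\ref{thm:finite}}
%-------------------------------------------------------------------------------------
Assume (1). By Lemma~\ref{lma:cells}(1), the open cell $\Xo_{\xm}$ lies over the open cell of $G/P$, where the twist is trivial. Hence $\Xo_{\xm}\cap X^{w_0}$ is isomorphic to a neighbourhood of $\tau$ in $M_\mu$. By the proof of Theorem~\ref{thm:cells}, the strata correspond to the opposite cells. Left multiplication by the longest element of $\wt W$ exchanges cells and opposite cells, and gives (2).

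Every stratum of $M_\mu$ contains $\tau$ in its closure. So the poset of strata of any neighbourhood of $\tau$ is $\mr{Adm}(\mu)\cup\{\hat1\}$, and (2) implies (3).

That (4) implies (1) is read off from the list of minuscule coweights. Up to diagram isomorphisms, the cases which are not excluded in (4) are the following.
\begin{center}
\begin{tabular}{lll}
type of $G$ & $G/P$ & enlarged diagram\\ \hline
$A_{n-1}$ & $\mathbb P^{n-1}$ & $A_n$\\
$A_{n-1}$ & $\mr{Gr}(2,n)$ & $D_n$\\
$A_5,\ A_6,\ A_7$ & $\mr{Gr}(3,6),\ \mr{Gr}(3,7),\ \mr{Gr}(3,8)$ & $E_6,\ E_7,\ E_8$\\
$B_n,\ D_n$ & quadric & $B_{n+1},\ D_{n+1}$\\
$C_3$ & Lagrangian Grassmannian & $F_4$\\
$D_5,\ D_6,\ D_7$ & spinor variety & $E_6,\ E_7,\ E_8$\\
$E_6,\ E_7$ & Cayley plane, Freudenthal variety & $E_7,\ E_8$
\end{tabular}
\end{center}

Finally assume (3). The reverse of a Bruhat interval in a finite Weyl group is again a Bruhat interval. So $Q_P\cup\{\hat0\}$ is isomorphic to an interval $[a,b]$ in a finite Weyl group. Its atoms are indexed by $W/W_P$, and we write $\beta_u$ for the root of the atom of $uW_P$. By Lemma~\ref{lma:atoms}, no three of these roots lie in a plane, and
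\begin{equation}\label{eq:span}
\dim\,\mr{span}\{\beta_u : v\leq u\leq w\}\leq\ell(w)-\ell(v)+1\qquad\text{for }(v,w)\in Q_P .
\end{equation}

Suppose that $G/P$ is one of the varieties listed in (4). Then the Dynkin diagram has a connected subdiagram through the vertex of $\mu$ whose flag variety is $\mr{Gr}(4,8)$, $\mr{Gr}(3,9)$, the spinor variety of type $D_8$ or the Lagrangian Grassmannian of type $C_4$. Let $W_L\subseteq W$ be its Weyl group, and put $S:=\{\beta_u : u\in W_L\}$. In these four cases $S$ has $70$, $84$, $128$ and $16$ elements respectively.

Consider the first three cases. Let $w\in W_L\cap W^P$ be the top of a square. By \eqref{eq:span}, the four roots of the square span a space of dimension at most three, and any three of them are independent. So $\beta_w$ lies in the span of three roots $\beta_u$ with $u\in W_L$ and $\ell(u)<\ell(w)$. By induction on the length and Lemma~\ref{lma:squares}, applied to the subdiagram, the span of $S$ has dimension at most $8$, $9$ and $9$ respectively. This contradicts Lemma~\ref{lma:bound}.

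In type $C_4$, let $v$ be the longest element of $W_L\cap W_P\cong S_4$. Put $w:=vs_{2e_1}s_{2e_2}s_{2e_3}s_{2e_4}=-v$. This is the longest element of $W_L\cap W^P$, and $\ell(w)-\ell(v)=10-6=4$. The roots $2e_i$ are pairwise orthogonal, and $v$ sends them to positive roots. So multiplying $v$ by their reflections, in any order, gives an increasing chain from $v$ to $w$. Hence $[v,w]$ meets all $16$ cosets. By \eqref{eq:span}, the span of $S$ has dimension at most $5$. This again contradicts Lemma~\ref{lma:bound}, and so (3) implies (4). \qed

\end{document}
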